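\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{A Heat-Flow Solution to Cover's Problem\\ for the Gaussian Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A relay and a destination observe one transmission in independent Gaussian noises, and the relay helps the destination over a noiseless link of rate $C_0$. Can a finite $C_0$ be as good as an infinite one? Wu, Barnes and \"Ozg\"ur showed that it cannot, by means of a capacity bound derived from spherical rearrangement. Later proofs use optimal transport, convex geometry, or single-letterization followed by a Gaussian optimality argument. We give an elementary proof of the same bound that needs none of these. The destination guesses the relay's message by applying the relay's map to a noisy copy of its own observation, and we follow the logarithmic loss of this guess along the heat flow. The only estimate needed along the flow is that Gaussians maximize entropy. The bound comes out directly in closed form, and the proof answers a question of Liu and \"Ozg\"ur.
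\end{abstract}

\section{Problem Setup and Main Result}\label{S:intro}

In 1987, Cover \cite{Cover} asked how fast the link from a relay to a destination must be before further speed is useless. The Gaussian version of his question concerns the channel
\[
Z=X+W_1,\qquad Y=X+W_2,
\]
where $W_1,W_2\sim\mathcal N(0,N)$ are independent of each other and of the input $X$. The relay observes $Z$ and the destination observes $Y$. In a code of length $n$ and rate $R$, the source maps a message, uniform over $\lceil e^{nR}\rceil$ values, to a codeword $X^n$ with $\|X^n\|^2\le nP$. The relay sends $I_n=f_n(Z^n)$, where $f_n$ is a Borel map with at most $e^{nC_0}$ values. The destination decodes from $(Y^n,I_n)$. The capacity $C(C_0)$ is the supremum of the rates at which the error probability can be driven to zero.\footnote{We use nats. To read the theorems in bits, replace $\ln$ by $\log_2$ and powers of $e$ by powers of $2$.}

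Let $P,N>0$ and write $S=P/N$. An unlimited link gives the destination both observations, so
\[
C(\infty)=\tfrac12\ln(1+2S).
\]
Cover's problem is to find $C_0^*=\inf\{C_0: C(C_0)=C(\infty)\}$.

\subsection{Main Result}

The cut-set bound \cite{CoverElGamal} reaches $C(\infty)$ at a finite $C_0$, so it does not decide whether $C_0^*$ is finite. This was settled by Wu, Barnes and \"Ozg\"ur \cite{WBO}, whose result we reprove.

\begin{theorem}\label{T:cover}
At every signal-to-noise ratio $S>0$, we have $C_0^*=\infty$.
\end{theorem}

It is a consequence of the following bound.

\begin{theorem}\label{T:bound}
For every finite $C_0\ge0$,
\begin{equation}\label{E:closed}
C(C_0)\le \frac12\ln\left(1+2S-\frac{S^2}{(S+1)e^{2C_0}-1}\right).
\end{equation}
Consequently,
\begin{equation}\label{E:angular}
C(C_0)\le \frac12\ln(1+S)+\sup_{\theta\in[\arcsin e^{-C_0},\,\frac\pi2]}\min\Big\{C_0+\ln\sin\theta,\ \inf_{\omega\in(\frac\pi2-\theta,\,\frac\pi2]}h_\theta(\omega)\Big\},
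\end{equation}
where
\begin{equation}\label{E:g}
h_\theta(\omega)=\frac12\ln\frac{g(\omega)\sin^2\theta}{\sin^2\theta-\cos^2\omega},
\qquad
g(\omega)=\frac{4\sin^2\frac\omega2\,\big(S+1-\sin^2\frac\omega2\big)}{S+1}.
\end{equation}
\end{theorem}

Inequality \eqref{E:angular} is the bound of \cite{WBO}. The closed form \eqref{E:closed} is due to El Gamal, Gohari and Nair \cite{EGN}, who showed that the two bounds agree. We also recover the $n$-letter entropy inequality of \cite{WBO} (Corollary~\ref{C:WBO}) and the case of unequal noise variances (Remark~\ref{R:asym}). What is new here is the proof.

\subsection{Technical Approach}

The task is to bound $H(I_n|Y^n)-H(I_n|X^n)$. In \cite{WBO} this is done by lifting the code to a higher dimension, proving an isoperimetric theorem by spherical rearrangement, and packing typical sets. Bai, Wu and \"Ozg\"ur \cite{BWO} gave a much shorter proof by optimal transport. They take a Brenier or Knothe--Rosenblatt map from the Gaussian measure to the conditional law of the relay's noise. Its Jacobian equation yields a coupling with large correlation and bounded mutual information, which then enters an entropy computation. Liu \cite{LiuSoft} derived their transport inequality from mixed volumes and sphere covering. The proof in \cite{EGN} single-letterizes with an auxiliary random variable, and then shows by a doubling and rotation argument that Gaussian variables are optimal.

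Our proof constructs no transport map, coupling or auxiliary variable, and it treats arbitrary Borel relay maps without approximation. We let the destination guess $I_n$ by evaluating $f_n$ at $\rho Y^n$ plus fresh Gaussian noise of variance $\tau$. The logarithmic loss of this guess is at least $H(I_n|Y^n)$. We then gradually remove the channel noise from $Y^n$, while adding $\kappa$ units of variance to $\tau$ for each unit removed. A single derivative computation controls the loss along this path. At the end of the path the guess is centered at $\rho X^n$, and data processing compares its loss with $H(I_n|X^n)$.

The closest earlier argument is that of Liu and \"Ozg\"ur \cite[Lemma~3]{LO}, which builds on \cite{LvHV}. The smoothed guess and the final data processing step are theirs. Between the two they use Borell's reverse hypercontractivity \cite{Borell}, which amounts to taking $\kappa=\rho=1$. Their bound is too weak for Cover's problem, and they asked whether a semigroup argument could recover the bound of \cite{WBO}. We show that it can. The key is the choice
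\[
\kappa=e^{-2H(I_n|Y^n)/n},
\]
together with the shrinkage $\rho<1$, which brings in the power constraint.

The analytic inequality that permits $\kappa\neq1$, Lemma~\ref{L:smooth}, is also known in substance. It is a limiting case of the dimensional reverse hypercontractivity of Bakry, Bolley and Gentil \cite[Theorem~4.1(iv), $q_2\to0$]{BBG}. Its differential form \eqref{E:pointwise} is a linearization of the reverse local logarithmic Sobolev inequality of Bakry and Ledoux \cite{BL}. We use neither result, since the case we need has a direct proof of a few lines.

\subsection{Organization of the Paper}

Section~\ref{S:smooth} proves the smoothing inequality. Section~\ref{S:tension} turns it into an inequality between $H(I_n|Y^n)$ and $H(I_n|X^n)$, and Section~\ref{S:proofs} deduces Theorems~\ref{T:cover} and~\ref{T:bound}. The Appendix justifies one differentiation under an expectation.

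\section{Gaussian Smoothing of High-Dimensional Sets}\label{S:smooth}

Throughout, $G\sim\mathcal N(0,\Id)$ is a standard Gaussian vector in $\R^n$, and $\varphi_\tau$ is the density of $\sqrt\tau G$.

\subsection{Basic Facts on Entropy}

We use two textbook facts \cite{CT}.

\begin{itemize}
\item[(i)] \textbf{Cross-entropy:} If $U$ is discrete and $q$ is any probability mass function, then
\[
\E[-\ln q(U)]=H(U)+D(P_U\|q)\ge H(U).
\]
The same holds for densities. Taking $q=\mathcal N(\E U,w\,\Id)$ gives the maximum entropy bound
\begin{equation}\label{E:maxent}
h(U)\le\frac n2\ln(2\pi w)+\frac{\E\|U-\E U\|^2}{2w}\qquad\text{for every } w>0.
\end{equation}

\item[(ii)] \textbf{Data processing:} Applying the same map to two distributions cannot increase their relative entropy. We apply this to a pair of Gaussians, for which
\begin{equation}\label{E:KL}
\sigma\, D\big(\mathcal N(x,\Id)\,\|\,\mathcal N(x',\sigma\,\Id)\big)=\frac n2(\sigma\ln\sigma-\sigma+1)+\frac12\|x-x'\|^2 .
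\end{equation}
\end{itemize}

\subsection{Trading Noise for Smoothing}

Let $A\subseteq\R^n$ be a Borel set of positive volume. For $\tau>0$ and $y\in\R^n$, define
\[
q(\tau,y)=\Pr(y+\sqrt\tau G\in A)=\int_A\varphi_\tau(u-y)\,du,
\qquad
L(\tau,y)=-\tau\ln q(\tau,y).
\]
However irregular $A$ is, $q$ is smooth and takes values in $(0,1]$. Hence $L$ is smooth and nonnegative. The next lemma compares adding noise to $y$ with increasing $\tau$.

\begin{lemma}\label{L:smooth}
For all $\tau,t,\kappa>0$ and $y\in\R^n$,
\begin{equation}\label{E:smooth}
\E\,L(\tau,\,y+\sqrt t\,G)\le L(\tau+\kappa t,\,y)+\frac{nt}{2}\,(1-\kappa+\kappa\ln\kappa).
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be distributed as $\mathcal N(y,\tau\,\Id)$ conditioned on $A$. Its density on $A$ is $\varphi_\tau(u-y)/q$. Put $m=\E\|U-y\|^2$ and $v=\E\|U-\E U\|^2$. Averaging the logarithm of the density gives
\[
h(U)=\ln q+\frac n2\ln(2\pi\tau)+\frac m{2\tau}.
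\]
Differentiating the integral that defines $q$, with $\nabla$ acting on $y$, gives
\begin{equation}\label{E:derivs}
\partial_\tau L=\frac L\tau+\frac n2-\frac m{2\tau},\qquad
\nabla L=y-\E U,\qquad
\nabla^2L=\Id-\frac{\mathrm{Cov}(U)}{\tau}.
\end{equation}
Thus the derivative in $\tau$ measures the entropy of $U$, and the Laplacian measures its variance:
\[
\partial_\tau L=\frac n2\ln(2\pi e\tau)-h(U),\qquad \Delta L=n-\frac v\tau .
\]
By \eqref{E:maxent} with $w=\kappa\tau$, we have $\kappa h(U)\le\frac{\kappa n}{2}\ln(2\pi\kappa\tau)+\frac v{2\tau}$. Therefore, at every point $(\tau,y)$,
\begin{equation}\label{E:pointwise}
\tfrac12\Delta L-\kappa\,\partial_\tau L\le\frac n2\,(1-\kappa+\kappa\ln\kappa).
\end{equation}

Now let $\psi(s)=\E\,L\big(\tau+\kappa(t-s),\,y+\sqrt s\,G\big)$ for $0\le s\le t$. For $s>0$, the chain rule and Gaussian integration by parts give
\begin{equation}\label{E:psi}
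\psi'(s)=\E\Big[\frac{\langle G,\nabla L\rangle}{2\sqrt s}-\kappa\,\partial_\tau L\Big]=\E\big[\tfrac12\Delta L-\kappa\,\partial_\tau L\big].
\end{equation}
These operations are valid, and $\psi$ is continuous on $[0,t]$, because $L$ and the derivatives in \eqref{E:derivs} grow at most quadratically in $y$ (see the Appendix). By \eqref{E:pointwise}, $\psi(t)-\psi(0)\le\frac{nt}2(1-\kappa+\kappa\ln\kappa)$, which is \eqref{E:smooth}.
\end{proof}

\section{Information Tension in the Relay Markov Chain}\label{S:tension}

For $0\le\kappa\le1$, define
\begin{equation}\label{E:F}
F(\kappa)=\inf_{0<\rho<1}\big[1+(1-\rho)^2S+\rho^2(1-\kappa)\big]=1+\frac{S(1-\kappa)}{S+1-\kappa}.
\end{equation}
The quadratic in brackets is smallest at $\rho=S/(S+1-\kappa)$. Note that $F$ is decreasing.

\begin{theorem}\label{T:tension}
Let $X^n$ be any random vector with $\E\|X^n\|^2\le nP$. Given $X^n$, let $Y^n$ and $Z^n$ be independent with law $\mathcal N(X^n,N\,\Id)$. Let $I_n=f_n(Z^n)$ for an integer-valued Borel map $f_n$, and suppose $H(I_n|X^n)<\infty$. Then
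\[
H(I_n|Y^n)-H(I_n|X^n)\le\frac n2\ln F\big(e^{-2H(I_n|Y^n)/n}\big).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{T:tension}}

Rescale so that $N=1$ and $P=S$, and drop the superscript $n$. Since $H(I_n|X,Y)=H(I_n|X)$, the difference $H(I_n|Y)-H(I_n|X)$ equals $I(X;I_n|Y)$. It is therefore nonnegative, and it is finite because $I(X;Y,Z)\le nC(\infty)$. Fix $\rho\in(0,1)$ and set
\[
\sigma=e^{2[H(I_n|Y)-H(I_n|X)]/n}\ge1,\qquad
\kappa=e^{-2H(I_n|Y)/n}\le1,\qquad
\tau=\sigma-\kappa\rho^2>0 .
\]
Let $q_i$ and $L_i$ be the functions of Section~\ref{S:smooth} for the set $A=f_n^{-1}(i)$. Indices whose set has zero volume occur with probability zero and are discarded. Observe that $i\mapsto q_i(\tau,y)$ is the probability mass function of $f_n(y+\sqrt\tau G)$. We claim that
\begin{align}
\tau H(I_n|Y)
&\le \E\,L_{I_n}(\tau,\rho Y)\label{E:a}\\
&\le \E\,L_{I_n}(\sigma,\rho X)+\frac n2\rho^2(1-\kappa+\kappa\ln\kappa)\label{E:b}\\
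&\le \sigma H(I_n|X)+\frac n2\big[\sigma\ln\sigma-\sigma+1+(1-\rho)^2S+\rho^2(1-\kappa+\kappa\ln\kappa)\big].\label{E:c}
\end{align}
Step \eqref{E:a} is fact (i), applied conditionally on $Y$. For \eqref{E:b}, note that $Y-X$ is a standard Gaussian vector independent of $(X,I_n)$. We may thus condition on $(X,I_n)$ and apply Lemma~\ref{L:smooth} with $y=\rho X$ and $t=\rho^2$. For \eqref{E:c}, condition on $X=x$. The law of $I_n$ and the mass function $i\mapsto q_i(\sigma,\rho x)$ are the images under $f_n$ of $\mathcal N(x,\Id)$ and $\mathcal N(\rho x,\sigma\,\Id)$. Facts (i) and (ii) then give
\[
\E\big[L_{I_n}(\sigma,\rho x)\,\big|\,X=x\big]\le\sigma H(I_n|X=x)+\frac n2(\sigma\ln\sigma-\sigma+1)+\frac12(1-\rho)^2\|x\|^2,
\]
and we average over $x$ using the power constraint.

By the choice of $\sigma$ and $\kappa$,
\[
\sigma H(I_n|X)+\frac n2\,\sigma\ln\sigma+\frac n2\,\rho^2\kappa\ln\kappa=(\sigma-\kappa\rho^2)H(I_n|Y)=\tau H(I_n|Y).
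\]
So all entropies and logarithms cancel between the two ends of \eqref{E:a}--\eqref{E:c}, and what remains is
\begin{equation}\label{E:final}
\sigma\le1+(1-\rho)^2S+\rho^2(1-\kappa).
\end{equation}
Taking the infimum over $\rho$ gives $\sigma\le F(\kappa)$, which is the theorem.\hfill$\blacksquare$

\subsection{The Angular Form}

This subsection is needed only to recover the statements of \cite{WBO} in their original notation. For $\omega\in(0,\pi/2]$, put $c=\cos\omega$ and $\rho=(S+c)/(S+1)\in(0,1)$. Since $2\sin^2\frac\omega2=1-c$, the function $g$ of \eqref{E:g} satisfies
\[
g(\omega)=\frac{(1-c)(2S+1+c)}{S+1}=1+(1-\rho)^2S+\rho^2-2\rho c .
\]
Using this $\rho$ in \eqref{E:F}, we get, for every $\kappa\in(0,1]$,
\begin{equation}\label{E:translate}
\kappa F(\kappa)\le\kappa g(\omega)+2\rho\kappa c-\rho^2\kappa^2\le\kappa g(\omega)+\cos^2\omega .
\end{equation}

\begin{corollary}\label{C:WBO}
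In the setting of Theorem~\ref{T:tension}, write $H(I_n|X^n)=-n\ln\sin\theta_n$ with $\theta_n\in(0,\pi/2]$. Then for every $\omega\in(\frac\pi2-\theta_n,\frac\pi2]$,
\[
H(I_n|Y^n)\le\frac n2\ln\frac{g(\omega)}{\sin^2\theta_n-\cos^2\omega}.
\]
\end{corollary}

\begin{proof}
With $\sigma$ and $\kappa$ as in the proof of Theorem~\ref{T:tension}, we have $\sin^2\theta_n=\kappa\sigma\le\kappa F(\kappa)\le\kappa g(\omega)+\cos^2\omega$. Solve for $1/\kappa$.
\end{proof}

\section{Proofs of Theorems~\ref{T:cover} and~\ref{T:bound}}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:bound}}

Let $\kappa_0=e^{-2C_0}$, and take a sequence of codes of rate $R$ whose error probability vanishes. Since $H(I_n|Y^n)\le nC_0$ and $F$ is decreasing, Fano's inequality and Theorem~\ref{T:tension} give
\begin{align*}
nR&\le I(X^n;Y^n,I_n)+o(n)\\
&=I(X^n;Y^n)+H(I_n|Y^n)-H(I_n|X^n)+o(n)\\
&\le\frac n2\ln(1+S)+\frac n2\ln F(\kappa_0)+o(n).
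\end{align*}
This proves \eqref{E:closed}, because
\[
(1+S)F(\kappa_0)=1+2S-\frac{S^2\kappa_0}{S+1-\kappa_0}.
\]

To obtain \eqref{E:angular}, note that $1\le F(\kappa_0)\le2-\kappa_0\le1/\kappa_0$. Hence there is a $\theta\in[\arcsin e^{-C_0},\frac\pi2]$ with $\sin^2\theta=\kappa_0F(\kappa_0)$. For this $\theta$ we have $C_0+\ln\sin\theta=\frac12\ln F(\kappa_0)$. For $\omega\in(\frac\pi2-\theta,\frac\pi2]$, inequality \eqref{E:translate} gives $0<\sin^2\theta-\cos^2\omega\le\kappa_0g(\omega)$, and so $h_\theta(\omega)\ge\frac12\ln F(\kappa_0)$. The supremum in \eqref{E:angular} is therefore at least $\frac12\ln F(\kappa_0)$, and \eqref{E:angular} follows from \eqref{E:closed}.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{T:cover}}

When $C_0$ is finite, the term subtracted in \eqref{E:closed} is strictly positive. Hence $C(C_0)<\frac12\ln(1+2S)=C(\infty)$.\hfill$\blacksquare$

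\begin{remark}\label{R:asym}
The same proof covers unequal noise variances, a case treated in \cite{WBOasym,EGN}. Let the relay's noise have variance $1$, the destination's noise have variance $\nu>0$, and the power be $S$. Apply Lemma~\ref{L:smooth} with $t=\rho^2\nu$ and $\tau=\sigma-\kappa\rho^2\nu$. If $\tau>0$, then \eqref{E:final} becomes
\[
\sigma\le1+(1-\rho)^2S+\rho^2\nu(1-\kappa).
\]
If $\tau\le0$, then $\rho^2\nu\ge1/\kappa$. The right side is then at least $1/\kappa\ge\sigma$, so the inequality still holds. Minimizing over $\rho$ yields
\[
C(C_0)\le\frac12\ln\Big(1+\frac S\nu\Big)+\frac12\ln\Big(1+\frac{S\nu(1-e^{-2C_0})}{S+\nu(1-e^{-2C_0})}\Big).
\]
The right side increases strictly to $C(\infty)=\frac12\ln(1+S+S/\nu)$, so again $C_0^*=\infty$.
\end{remark}

\section{Conclusion}

The Gaussian case of Cover's problem, with the full bound of \cite{WBO}, follows from the chain \eqref{E:a}--\eqref{E:c}. Each link is an instance of the nonnegativity of relative entropy:
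\begin{itemize}
\item the logarithmic loss of any guess is at least the entropy;
\item a Gaussian conditioned on a relay cell obeys the maximum entropy bound, which we integrate along the heat flow;
\item the relay's map cannot increase the divergence between two Gaussians.
\end{itemize}
The source of the strict gap can be seen in \eqref{E:final}. Without the term $-\rho^2\kappa$, its right side is the per-symbol error of estimating $Z$ by $\rho Y$ at full power, and minimizing it gives exactly $C(\infty)$. That term is present whenever the relay's rate is finite.

\appendices
\section{Growth Estimates for Lemma~\ref{L:smooth}}

Let $\tau$ range over a compact subinterval of $(0,\infty)$. All bounds below are uniform in $\tau$. Choose $r$ so that $A\cap\{\|u\|\le r\}$ has volume $V>0$. Then
\[
1\ge q(\tau,y)\ge V(2\pi\tau)^{-n/2}e^{-(\|y\|+r)^2/(2\tau)},
\]
so $L=O(1+\|y\|^2)$. By Jensen's inequality,
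\[
e^{m/(4\tau)}\le\E\,e^{\|U-y\|^2/(4\tau)}\le\frac1q\int_{\R^n}\varphi_\tau(u)\,e^{\|u\|^2/(4\tau)}\,du=\frac{2^{n/2}}q .
\]
Thus $m\le4L+2n\tau\ln2=O(1+\|y\|^2)$. Moreover $\|y-\E U\|\le\sqrt m$, and each entry of $\mathrm{Cov}(U)$ is at most $m$ in absolute value. So all three derivatives in \eqref{E:derivs} are $O(1+\|y\|^2)$. Dominated convergence now shows that $\psi$ is continuous on $[0,t]$ and may be differentiated under the expectation on $(0,t)$. The same bounds make the boundary terms vanish in the integration by parts in \eqref{E:psi}.

\end{document}
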